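\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\S{\mathfrak S}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\nega}{neg}
\DeclareMathOperator{\tie}{tie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Real-rootedness for partitioned permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $h$-polynomial of every partitioned permutohedron has only real zeros, which strengthens the $\gamma$-positivity theorem of Horiguchi, Masuda, Sato, Shareshian and Song. We prove the same for all partitioned weight polytopes of types $B$ and $C$, and for a family in type $D$ that contains the case settled by Savage and Visontai. The main tool is a maximum principle for weighted descent polynomials. It also gives the real-rootedness of Chow polynomials of arbitrary products of totally nonnegative posets.
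\end{abstract}

\maketitle

\section{Introduction}

We study the zeros of the $h$-polynomials of the polytopes introduced in \cite{HMSS}. We show that these zeros are real, thereby strengthening the main positivity result of \cite{HMSSS} and generalizing Frobenius' theorem on Eulerian polynomials.

Let $P_n\subset\R^n$ be the permutohedron. For $K\subseteq[n-1]$, the \emph{partitioned permutohedron} is
\[
P_n(K)\coloneqq P_n\cap\{x\in\R^n\mid x_k\le x_{k+1}\text{ for all }k\in K\}.
\]
It is a simple flag polytope of dimension $n-1$. Its $h$-polynomial has an expansion
\[
h_{P_n(K)}(t)=\sum_j\gamma_{n,j,K}\,t^j(1+t)^{n-1-2j}.
\]
By \cite{HMSSS}, $\gamma_{n,j,K}$ counts the shortest coset representatives for the parabolic subgroup $W_K\le\S_n$ that have $j$ descents, no double descent and no final descent. In particular $\gamma_{n,j,K}\ge0$.

\begin{theorem}\label{thm:A}
For all $n$ and $K$, the polynomial $h_{P_n(K)}(t)$ has only real zeros. Equivalently, all zeros of $\sum_j\gamma_{n,j,K}u^j$ are real and negative.
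\end{theorem}

\begin{remark}
It follows that the $h$-vector and the $\gamma$-vector of $P_n(K)$ are log-concave. Flagness does not explain Theorem~\ref{thm:A}, since Gal \cite{Gal} constructed flag simple polytopes whose $h$-polynomials have non-real zeros.
\end{remark}

Every Weyl group $W$ has \emph{partitioned weight polytopes} $P_W(K)$, indexed by the sets $K$ of nodes of its Dynkin diagram. Their $h$-polynomials are the Poincar\'e polynomials of certain toric orbifolds and of certain regular Hessenberg varieties \cite{HMSS}. In type $D_n$, we call the two nodes exchanged by the change of sign of one coordinate the \emph{fork nodes}.

\begin{theorem}\label{thm:BD}
The polynomial $h_{P_W(K)}(t)$ has only real zeros if $W$ has type $B_n$ or $C_n$ and $K$ is arbitrary, or if $W$ has type $D_n$ and $K$ omits at least one fork node.
\end{theorem}

\begin{remark}
For $K=\emptyset$ we get the $W$-Eulerian polynomials. Their real-rootedness is due to Brenti \cite{Brenti94} in type $B$. In type $D$ it was conjectured by Brenti and proved by Savage and Visontai \cite{SV}.
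\end{remark}

The permutohedral variety has another generalization, the Chow ring of a matroid. Huh and Stevens, and Ferroni and Schr\"oter, conjectured that its Hilbert series is real-rooted. This series is the Chow polynomial of the lattice of flats \cite{FMV}. Br\"and\'en and Vecchi \cite{BV} proved real-rootedness for totally nonnegative posets (see Section~\ref{sec:chow}). A product of such posets is in general not totally nonnegative, and Chow polynomials are not multiplicative. Our method nevertheless applies to products.

\begin{theorem}\label{thm:chow}
If each of $P_1,\dots,P_l$ is a totally nonnegative poset or the dual of one, then the Chow polynomial of $P_1\times\dots\times P_l$ has only real zeros.
\end{theorem}

So the conjecture holds for every direct sum of uniform matroids, projective and affine geometries, braid matroids and Dowling geometries.

All three theorems have the same proof scheme. Each polynomial is obtained by giving ascents, descents and ties the weights $x$, $y$ and $z=x+y$. When $z$ is instead a convex combination of $x$ and $y$, a classical theorem of Wagner \cite{Wagner} applies. The new step, Theorem~\ref{thm:transfer}, passes from convex combinations to the sum. The case $z=x$ in type $A$ is Simion's theorem on multiset permutations \cite{Simion}. A related approach to descents in shuffles, through multivariate stability, is given in \cite{BL}.

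Our results stop short of the full statement one would like. We do not treat the remaining sets $K$ in type $D$ or the exceptional types. Nor do we prove real-rootedness for each irreducible constituent of the cohomology of the permutohedral variety. In Section~\ref{sec:rep} we reduce this last problem to a statement about determinants.

\section{Preliminaries}

We collect here the definitions and notation used below. We write $\HH$ for the open upper half-plane, and we call a polynomial \emph{$[-1,0]$-rooted} if it is nonzero and all of its zeros lie in $[-1,0]$. Throughout, $0<\theta<1$ and $\theta'\coloneqq1-\theta$.

\subsection{Partitioned weight polytopes}
Let $W$ be a Weyl group of classical type, with reflection representation $V$ and simple roots $\alpha_i$ ($i\in I$). Put $r=|I|$. The $W$-permutohedron is the convex hull of a regular $W$-orbit, and $P_W(K)$ is its intersection with the half-spaces $\langle\,\cdot\,,\alpha_k\rangle\le0$ for $k\in K$. Let $X_W$ be the toric variety of the fan of Weyl chambers. By \cite[Theorem 1.1]{HMSS} and the Danilov--Jurkiewicz theorem,
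\begin{equation}\label{eq:hmss}
h_{P_W(K)}(t)=\sum_i\dim H^{2i}(X_W;\C)^{W_K}\,t^i .
\end{equation}

Fix a dominant vector $\omega\in V$ with stabilizer $W_K$. For $v\in W\omega$, let $\pos(v)$, $\nega(v)$ and $\tie(v)$ count the $i\in I$ for which $\langle v,\alpha_i\rangle$ is positive, negative and zero, respectively. We set
\[
\Phi_{W,K}(x,y,z)\coloneqq\sum_{v\in W\omega}x^{\pos(v)}y^{\nega(v)}z^{\tie(v)}.
\]

\begin{proposition}\label{prop:orbit}
We have $h_{P_W(K)}(t)=\Phi_{W,K}(1,t,1+t)$.
\end{proposition}

\begin{proof}
The Stanley--Reisner ring of the fan is free over the ring of polynomial functions on $V$, and the quotient is $H^*(X_W;\C)$. The cones of type $J\subseteq I$ have $r-|J|$ rays, and their stabilizers, which are conjugate to $W_J$, fix these rays. So the graded character of $H^*(X_W;\C)$ is (cf.\ \cite{Stembridge})
\[
\det(1-tw\mid V)\sum_{J}\Big(\frac{t}{1-t}\Big)^{r-|J|}\Ind_{W_J}^W1=\sum_Jt^{r-|J|}\Ind_{W_J}^W\det(1-tw\mid V_J),
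\]
where $V_J$ is the span of the $\alpha_j$ with $j\in J$.

We take $W_K$-invariants by Mackey's formula. Each $W_J$-orbit in $W\omega$ contains a unique $v$ with $\langle v,\alpha_j\rangle\ge0$ for all $j\in J$. The stabilizer of $v$ in $W_J$ is $W_L$, where $L=\{j\in J\mid\langle v,\alpha_j\rangle=0\}$. The invariants of a reflection group in an exterior algebra are generated by the invariant vectors (Steinberg). Hence the average of $\det(1-tw\mid V_J)$ over $W_L$ is $(1-t)^{|J\setminus L|}$. For fixed $v$, the sum of $t^{r-|J|}(1-t)^{|J\setminus L|}$ over the admissible sets $J$ is
\[
t^{\nega(v)}\,\big(t+(1-t)\big)^{\pos(v)}\,(t+1)^{\tie(v)} .
\]
Now apply \eqref{eq:hmss}.
\end{proof}

\subsection{Words}\label{sub:words}
For integers $c$ and $c'$, let $\psi(c,c')$ be $x$ if $c<c'$, $y$ if $c>c'$, and $z$ if $c=c'$. The \emph{weight} of a word $v=v_1\cdots v_n$ is $\psi(v)\coloneqq\prod_{i=1}^{n-1}\psi(v_i,v_{i+1})$. Let $\mu=(\mu_1,\dots,\mu_l)$ be a sequence of positive integers. In the usual coordinates, $\Phi_{W,K}$ takes the following forms.

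In type $A_{n-1}$ it is $\Phi^A_\mu\coloneqq\sum_v\psi(v)$, where $v$ runs over the words in which each $i\in[l]$ occurs $\mu_i$ times.

In types $B_n$ and $C_n$ it is $\Phi^B_{\mu_0,\mu}\coloneqq\sum_v\psi(0,v_1)\psi(v)$. Here $v$ has $\mu_0\ge0$ letters equal to $0$ and $\mu_i$ letters equal to $\pm i$.

In type $D_n$, the fork nodes correspond to the linear forms $v_1+v_2$ and $v_2-v_1$. Suppose that $K$ omits one of them. By symmetry we may assume that it omits the first. We may then take $0<\omega_1\le\dots\le\omega_n$, so that $W\omega$ consists of the signed rearrangements of $\omega$ with an even number of minus signs. Changing the sign of $v_1$ exchanges the two fork factors. So $\Phi_{W,K}$ is
\[
\Phi^D_\mu\coloneqq\frac12\sum_v\psi(-v_1,v_2)\psi(v),
\]
where $v$ runs over all words with $\mu_i$ letters equal to $\pm i$.

\subsection{Binomial transforms}
For a polynomial $q(m)=\sum_ja_j\binom mj$, we set $\widehat q(X)\coloneqq\sum_ja_jX^j$. Then
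\begin{equation}\label{eq:hat}
(1-\rho)\sum_{m\ge0}q(m)\rho^m=\widehat q(X),\qquad\text{where }X=\frac{\rho}{1-\rho}.
\end{equation}
This change of variable preserves $\HH$, and it maps $\C\setminus((-\infty,0]\cup\{1\})$ onto $\C\setminus[-1,0]$. If $\Pi$ is a power series with constant term $1$, then the coefficients of $\Pi^m$ are polynomials in $m$. Taking the transform coefficientwise, we have
\begin{equation}\label{eq:power}
\widehat{\Pi^m}=\frac1{1-X(\Pi-1)}.
\end{equation}

\section{Main theorem}

For a homogeneous polynomial $\Phi(x,y,z)$, we write
\[
\Phi[\theta](X)\coloneqq\Phi(X+1,\,X,\,X+\theta).
\]
This is the specialization $z=\theta x+\theta'y$. It corresponds to declaring each tie to be an ascent with probability $\theta$, independently of the others.

\begin{theorem}\label{thm:main}
Let $\Phi$ be any of the polynomials $\Phi^A_\mu$, $\Phi^B_{\mu_0,\mu}$, $\Phi^D_\mu$. Then $\Phi[\theta]$ is $[-1,0]$-rooted for all $0<\theta<1$, and $\Phi(1,t,1+t)$ has only real zeros.
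\end{theorem}

By Proposition~\ref{prop:orbit}, this contains Theorems~\ref{thm:A} and~\ref{thm:BD}. The equivalence in Theorem~\ref{thm:A} holds because $t/(1+t)^2$ is a negative real number exactly when $t$ is a negative real number other than $-1$.

\begin{example}
Let $n=3$ and $K=\{1\}$. The words $112$, $121$, $211$ give $\Phi=zx+xy+yz$. So $\Phi(1,t,1+t)=1+3t+t^2$, which is the $h$-polynomial of the pentagon $P_3(K)$. The quadratic $\Phi[\theta]$ takes the values $\theta'$, $-\theta\theta'$, $\theta$ at $X=-1,-\theta,0$, so it is $[-1,0]$-rooted.
\end{example}

\section{Changing the weight of a tie}

In this section we show that the second assertion of Theorem~\ref{thm:main} follows from the first. The argument is a maximum principle in the style of the Bernstein--Walsh lemma.

\begin{theorem}\label{thm:transfer}
Let $\Phi\in\R[x,y,z]$ be homogeneous with $\Phi(1,1,1)\ne0$. If $\Phi[\theta]$ is $[-1,0]$-rooted for all $0<\theta<1$, then $h(t)\coloneqq\Phi(1,t,1+t)$ is either identically zero or has only real zeros.
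\end{theorem}

\begin{proof}
Let $r=\deg\Phi$, and set
\[
p(\eta,\sigma)\coloneqq\Phi(\eta+2,\,\eta-2,\,\eta+\sigma).
\]
This polynomial has total degree $r$, and the coefficient of $\eta^r$ is the nonzero constant $\Phi(1,1,1)$. So its zeros $\eta$ depend continuously on $\sigma$ and satisfy $|\eta|\le C(1+|\sigma|)$ for some constant $C$. We have $p(\eta,\sigma)=4^r\Phi[\theta](X)$ for $X=(\eta-2)/4$ and $\theta=(\sigma+2)/4$. By the hypothesis and continuity,
\begin{equation}\label{eq:segment}
\sigma\in[-2,2]\text{ and }p(\eta,\sigma)=0\quad\Longrightarrow\quad\eta\in[-2,2].
\end{equation}

The map $w\mapsto w+w^{-1}$ sends the unit circle onto $[-2,2]$, and it sends $\{|w|>1\}$ biholomorphically onto $\C\setminus[-2,2]$. Consider the closed set
\[
Z\coloneqq\{(v,w)\in\C^2\mid |v|\ge1,\ |w|\ge1,\ p(v+v^{-1},w+w^{-1})=0\}.
\]
On $Z$ we have $|v|\le C'|w|$ for some constant $C'$. By \eqref{eq:segment}, $|w|=1$ forces $|v|=1$. By Puiseux's theorem, through every $(v_0,w_0)\in Z$ with $|v_0|,|w_0|>1$ there passes a \emph{branch}. By this we mean a holomorphic map $\tau\mapsto(v(\tau),w_0+\tau^e)$ from a small disc about $0$ to $Z$, with $v(0)=v_0$ and $e\ge1$.

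We claim that $|v|\le|w|$ on $Z$. Fix $\varepsilon>0$. The function $F=|v||w|^{-1-\varepsilon}$ on $Z$ tends to $0$ at infinity, and it is at most $1$ wherever $|v|=1$ or $|w|=1$. Suppose that $F$ exceeds $1$ somewhere. Then it attains its maximum on a nonempty compact set, in which we choose $(v_0,w_0)$ with $|w_0|$ largest. Along a branch through this point, $F$ is the modulus of a holomorphic function and has a maximum at $\tau=0$. So $F$ is constant along the branch. But the branch contains points with $|w|>|w_0|$, which is a contradiction. Thus $F\le1$, and the claim follows as $\varepsilon\to0$.

Now observe that
\begin{equation}\label{eq:diagonal}
p(\sigma,\sigma)=(\sigma+2)^r\,h\Big(\frac{\sigma-2}{\sigma+2}\Big).
\end{equation}
If $h$ has a non-real zero, then $p(\sigma_0,\sigma_0)=0$ for some non-real $\sigma_0$. Write $\sigma_0=w_0+w_0^{-1}$ with $|w_0|>1$, so that $(w_0,w_0)\in Z$. Along a branch through this point, the holomorphic function $v/w$ has modulus at most $1$ and takes the value $1$ at $\tau=0$. Hence it is identically $1$. Therefore $p(\sigma,\sigma)=0$ for infinitely many $\sigma$, and $h=0$ by \eqref{eq:diagonal}.
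\end{proof}

\section{Diamond products}

In this section we review Wagner's \emph{diamond product}
\[
f\diamond g\coloneqq\sum_{j\ge0}\frac{f^{(j)}(X)}{j!}\,\frac{g^{(j)}(X)}{j!}\,\big(X(X+1)\big)^j .
\]
It satisfies
\begin{equation}\label{eq:diamond}
\widehat{q_1q_2}=\widehat{q_1}\diamond\widehat{q_2}.
\end{equation}
Indeed, it suffices to check this on the generating series $q_i=(1+s_i)^m$, for which $\widehat{q_i}=(1-s_iX)^{-1}$. Both sides then equal $(1-(s_1+s_2+s_1s_2)X)^{-1}$.

The next lemma is essentially due to Wagner \cite{Wagner} and Br\"and\'en \cite{Branden}. We give a proof, as we need it with complex coefficients.

\begin{lemma}\label{lem:diamond}
Let $g$ be $[-1,0]$-rooted.
\begin{enumerate}
\item If $f\in\C[X]$ has no zero in $\HH$, then neither does $f\diamond g$.
\item If $f$ is $[-1,0]$-rooted, then so is $f\diamond g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a polynomial $P$ has no zero in $\HH$, that $\im s\ge0$, and that $P(s)\ne0$. Then $\im(P'(s)/P(s))\le0$, so $P'(s)-cP(s)\neq0$ for every $c\in\HH$. Thus the operator $\partial-c$ preserves both the property of having no zero in $\HH$ and the property of having no zero in $\HH\cup\{0\}$.

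Fix $X\in\HH$, and write
\[
F(s)=f(X+s)=\sum_jF_js^j,\qquad G(s)=g(X+X(X+1)s)=\sum_jG_js^j .
\]
The zeros of $F$ have negative imaginary part. Those of $G$ have the form $\zeta/X-(1+\zeta)/(X+1)$ with $\zeta\in[-1,0]$, so they lie in $\HH$. Let $d=\deg F$ and $F^*(s)=s^dF(1/s)$. The zeros of $F^*$ also lie in $\HH$. Hence
\[
\widetilde F(s)\coloneqq\sum_j\frac{F_js^j}{j!}=\frac1{d!}F^*(\partial)\,s^d
\]
has no zero in $\HH$. Moreover $\widetilde F(0)=f(X)\ne0$. So $G(\partial)\widetilde F$ does not vanish at $0$. Its value there is $\sum_jF_jG_j=(f\diamond g)(X)$.

(2) We may take $f$ and $g$ to be monic, and hence real. By (1), $f\diamond g$ has only real zeros. For $X>0$ or $X<-1$, all nonzero terms in the sum defining $f\diamond g$ have the same sign, and the term with $j=0$ is nonzero.
\end{proof}

We also use the easy half of the Hermite--Biehler theorem.

\begin{lemma}\label{lem:even}
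Let $P\in\R[s]$ have no zero with $\re s>0$ and at least one zero with $\re s<0$. Write $P(s)+P(-s)=2P_0(s^2)$. Then $P_0$ has no zero outside $(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $\re s>0$. Each zero $\zeta$ of $P$ satisfies $|s-\zeta|\ge|s+\bar\zeta|$, with strict inequality if $\re\zeta<0$. The zeros are closed under conjugation, so $|P(s)|>|P(-s)|$.
\end{proof}

\section{Generating functions for words}

In this section we set $x=X+1$, $y=X$ and $z=X+\theta$. Define polynomials in $m$ by
\[
g(u)\coloneqq\frac{1+\theta'u}{1-\theta u},\qquad q_k(m)\coloneqq[u^k]\,g(u)^m,\qquad q^+_k(m)\coloneqq[u^k]\,\frac{g(u)^m}{1-\theta u}.
\]
By \eqref{eq:power},
\begin{equation}\label{eq:single}
\widehat{q_0}=1,\qquad\widehat{q_k}=X(X+\theta)^{k-1}\quad(k\ge1),\qquad\widehat{q^+_k}=(X+\theta)^k .
\end{equation}
Put $Q_\mu\coloneqq q_{\mu_1}\cdots q_{\mu_l}$, and let $\mu-e_i$ be the sequence obtained from $\mu$ by lowering $\mu_i$ by one (and deleting it if it becomes $0$). The following computation is of the kind found in \cite{CSV}.

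\begin{proposition}\label{prop:words}
With $X=\rho/(1-\rho)$, we have
\begin{align}
X\,\Phi^A_\mu[\theta]&=\widehat{Q_\mu},\label{eq:A}\\
\Phi^B_{\mu_0,\mu}[\theta]&=\big(q^+_{\mu_0}(m)\,Q_\mu(2m+1)\big)^{\wedge},\label{eq:B}\\
\Phi^D_\mu[\theta]&=\sum_{m\ge0}\rho^m\Big((1-\rho)\,Q_\mu(2m+1)-\sum_{i=1}^lQ_{\mu-e_i}(2m)\Big).\label{eq:D}
\end{align}
\end{proposition}

\begin{proof}
Take a finite alphabet of integers, with a variable $u_c$ for each letter $c$. Let $T_c$ be the sum of $\psi(v)u_{v_1}\cdots u_{v_n}$ over all words $v$ that begin with $c$. Then $T_c=u_cS_c$, where
\[
S_c\coloneqq1+\sum_{c'}\psi(c,c')T_{c'} .
\]
We compare $S_c$ with
\[
E^-_c\coloneqq1+y\sum_{c'<c}T_{c'}+x\sum_{c'\ge c}T_{c'},\qquad E^+_c\coloneqq1+y\sum_{c'\le c}T_{c'}+x\sum_{c'>c}T_{c'} .
\]
Since $x-z=\theta'$ and $y-z=-\theta$, we have $E^-_c=(1+\theta'u_c)S_c$ and $E_c^+=(1-\theta u_c)S_c$. So $E^-_c=g(u_c)E^+_c$. Moreover $E^+_c=E^-_{c'}$ when $c'$ is the letter following $c$.

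Put $T=\sum_cT_c$, $E=1+yT$ and $\Pi=\prod_cg(u_c)$. Multiplying over all letters gives $1+xT=\Pi E$. As $x-y=1$, we conclude that
\[
E=\frac1{1-X(\Pi-1)}=\widehat{\Pi^m}.
\]
For the alphabet $[l]$, taking the coefficient of $u^\mu$ gives \eqref{eq:A}.

Next take the alphabet $\{-l,\dots,l\}$ with $u_{-c}=u_c$, and put $G=g(u_1)\cdots g(u_l)$. Then $\Pi=g(u_0)G^2$ and $E_0^+=GE$, so $S_0=GE/(1-\theta u_0)$. The coefficient of $u_0^{\mu_0}u^\mu$ in $S_0$ is $\Phi^B_{\mu_0,\mu}[\theta]$. This gives \eqref{eq:B}.

Finally set $u_0=0$. Put $p=u_1+\dots+u_l$ and $T_\pm=\sum_{c>0}T_{\pm c}$. For $j,c>0$, the two fork factors have product $x\psi(j,c)$ when $(v_1,v_2)=(\pm j,c)$, and $y\psi(-j,-c)$ when $(v_1,v_2)=(\pm j,-c)$. So $\sum_\mu\Phi^D_\mu[\theta]u^\mu$, taken over all contents of words of length at least two, equals
\begin{align*}
&\sum_{j>0}u_j\Big(x\sum_{c>0}\psi(j,c)T_c+y\sum_{c>0}\psi(-j,-c)T_{-c}\Big)\\
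&\qquad=\sum_{j>0}u_j\big(x(S_j-1-yT_-)+y(S_{-j}-1-xT_+)\big)\\
&\qquad=xT_++yT_--(x+y)p-xypT\;=\;(G-xp)E-1-yp .
\end{align*}
In the last step we used $1+xT_++yT_-=GE$ and $yT=E-1$. By \eqref{eq:hat} we have $E=(1-\rho)\sum_m\rho^mG^{2m}$, and $x=1/(1-\rho)$. This gives \eqref{eq:D}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In each case $\Phi(1,1,1)>0$ and $\Phi(1,1,2)>0$. By Theorem~\ref{thm:transfer}, it therefore suffices to show that $\Phi[\theta]$ is $[-1,0]$-rooted.

\subsection{Type $A$}
By \eqref{eq:A} and \eqref{eq:diamond}, $X\Phi^A_\mu[\theta]$ is the diamond product of the polynomials $\widehat{q_{\mu_i}}$. These are $[-1,0]$-rooted by \eqref{eq:single}, so Lemma~\ref{lem:diamond}(2) applies.

\subsection{Types $B$ and $C$}
By \eqref{eq:B}, \eqref{eq:single} and Lemma~\ref{lem:diamond}(2), it is enough to show that the transform of $q_k(2m+1)$ is $[-1,0]$-rooted for $k\ge1$. By \eqref{eq:hat} and \eqref{eq:single},
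\[
\sum_{m\ge0}q_k(m+1)s^m=\frac{(\theta+\theta's)^{k-1}}{(1-s)^{k+1}}=\frac{P(s)}{(1-s^2)^{k+1}},
\]
where $P(s)=(1+s)^{k+1}(\theta+\theta's)^{k-1}$. Taking even parts, we get $\sum_mq_k(2m+1)\rho^m=P_0(\rho)/(1-\rho)^{k+1}$. Now apply Lemma~\ref{lem:even}.

\subsection{Type $D$}
The idea of passing to a half-plane statement comes from the proof of the case $K=\emptyset$ by Yang and Zhang \cite{YZ}. Let $n=\sum_i\mu_i\ge2$, and set
\[
A_\mu(s)\coloneqq\Phi^A_\mu(1,s,\theta+\theta's),\qquad B_\mu(s)\coloneqq\sum_{i=1}^lA_{\mu-e_i}(s).
\]
The weakly increasing and the weakly decreasing word show that $A_\mu(0)>0$ and $\deg A_\mu=n-1$. Similarly, $\deg B_\mu=n-2$. By \eqref{eq:hat} and \eqref{eq:A},
\begin{equation}\label{eq:series}
\sum_{m\ge0}Q_\mu(m)s^m=\frac{sA_\mu(s)}{(1-s)^{n+1}} .
\end{equation}
By the type $A$ case, all zeros of $A_\mu$ are real and negative.

\begin{lemma}\label{lem:fractions}
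We have $B_\mu(s)/A_\mu(s)=\sum_jc_j/(s+r_j)$, where $c_j>0$, $r_j>0$ and $\sum_jc_j/(1+r_j)=1$.
\end{lemma}

\begin{proof}
Let $\im\lambda\ge0$. By \eqref{eq:single}, the transform of $q_k+\lambda q_{k-1}$ is $X+\lambda$ if $k=1$, and $X(X+\theta)^{k-2}(X+\theta+\lambda)$ if $k\ge2$. In both cases it has no zero in $\HH$. By Lemma~\ref{lem:diamond}(1), $\widehat{Q_\mu}+\lambda\widehat{Q_{\mu-e_i}}$ has no zero in $\HH$. As $\lambda$ is arbitrary, $\widehat{Q_\mu}/\widehat{Q_{\mu-e_i}}$ maps $\HH$ into $\HH$.

Take reciprocals, sum over $i$, and use \eqref{eq:series}. We find that $(1-s)B_\mu(s)/A_\mu(s)$ has negative imaginary part on $\HH$. So its poles $-r_j$, which are negative real numbers, are simple and have positive residues. The same is then true of $B_\mu/A_\mu$, which vanishes at infinity. This gives the expansion. Finally, $A_\mu(1)$ is the number of words with content $\mu$. Sorting these words by their first letter gives $B_\mu(1)=A_\mu(1)$.
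\end{proof}

If $\re s>0$, then $\re(s+r_j/s)>0$. So Lemma~\ref{lem:fractions} gives
\[
\left|\frac{sB_\mu(s)}{(1+s)A_\mu(s)}\right|\le\sum_j\frac{c_j}{|1+r_j+s+r_j/s|}<\sum_j\frac{c_j}{1+r_j}=1 .
\]
Therefore the polynomial
\[
P(s)\coloneqq(1+s)^n\big((1+s)A_\mu(s)-sB_\mu(s)\big)
\]
satisfies the hypotheses of Lemma~\ref{lem:even}. By \eqref{eq:series},
\[
\frac{P(s)}{(1-s^2)^n}=(1-s^2)\sum_{m\ge0}Q_\mu(m+1)s^m-\sum_{i=1}^l\sum_{m\ge0}Q_{\mu-e_i}(m)s^m .
\]
Taking even parts and comparing with \eqref{eq:D}, we obtain $\Phi^D_\mu[\theta](X)=P_0(\rho)/(1-\rho)^n$. So $\Phi^D_\mu[\theta]$ is $[-1,0]$-rooted, and Theorem~\ref{thm:main} is proved.\qed

\begin{example}
For $n=3$ and $K=\emptyset$, we have $A_\mu=1+4s+s^2$ and $B_\mu=3(1+s)$. So $P(s)=(1+s)^4(1+s+s^2)$ and $P_0(\rho)=1+11\rho+11\rho^2+\rho^3$. This is the Eulerian polynomial of $D_3=A_3$.
\end{example}

\section{Chow polynomials}\label{sec:chow}

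In this section we prove Theorem~\ref{thm:chow}. We begin with the definitions.

\subsection{Posets and total nonnegativity}
Let $P$ be a finite graded poset of rank $n\ge1$ with least element $\hat0$ and greatest element $\hat1$. In the incidence algebra of $P$, with identity $\delta$, set $\zeta_a(p,p')\coloneqq a^{\rk p'-\rk p}$ for $p\le p'$. The characteristic function is $\chi=\zeta_1^{-1}\zeta_t$. The \emph{Chow polynomial} of $P$ is (see \cite{FMV})
\[
H_P(t)\coloneqq H(\hat0,\hat1),\qquad\text{where }H=(1-t)(\chi-t\delta)^{-1}.
\]
It is a nonzero polynomial. For the lattice of flats of a loopless matroid, it is the Hilbert series of the Chow ring.

Suppose that the number of elements of rank $k$ below an element of rank $j$ is a number $r_{jk}$ that depends only on $j$ and $k$. We say that $P$ is \emph{totally nonnegative} if, moreover, all minors of $R=(r_{jk})_{0\le j,k\le n}$ are nonnegative. Examples are chains, the lattices of flats of uniform matroids and of projective and affine geometries, and the duals of partition and Dowling lattices \cite{BS,BV}. We use the following result.

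\begin{theorem}[Br\"and\'en--Saud Maia Leite \cite{BS}]\label{thm:BS}
Let $M=(m_{jk})_{0\le j,k\le n}$ be a lower unitriangular matrix with all minors nonnegative. Then $\sum_j\big((M-I)^j\big)_{n0}X^j$ is either zero or $[-1,0]$-rooted.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:chow}}
For any $P$ as above, put $T=\zeta_b^{-1}\zeta_a$ and $N=(T-\delta)/(a-b)$. For $p<p'$, the entry $N(p,p')$ is a homogeneous polynomial in $a$ and $b$ of degree $\rk p'-\rk p-1$. It equals $1$ if $p'$ covers $p$. Define
\[
\Phi_P(x,y,z)\coloneqq\sum_jy^jN^j(\hat0,\hat1),\qquad\text{where }a=z-y,\ b=z-x .
\]
Then $\Phi_P$ is homogeneous of degree $n$, and $\Phi_P(1,1,1)$ is the number of maximal chains of $P$.

At $(x,y,z)=(1,t,1+t)$ we have $a=1$, $b=t$ and $T=\chi^{-1}$. Hence
\[
\sum_jt^jN^j=(1-t)(\delta-t\chi^{-1})^{-1}=(1-t)\delta+tH .
\]
So $\Phi_P(1,t,1+t)=tH_P(t)$. By Theorem~\ref{thm:transfer}, it suffices to show that $\Phi_P[\theta]$ is $[-1,0]$-rooted for $P=P_1\times\dots\times P_l$.

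At $(x,y,z)=(X+1,X,X+\theta)$ we have $a=\theta$, $b=-\theta'$ and $N=T-\delta$. So $\Phi_P[\theta]$ is the transform of the polynomial $m\mapsto T^m(\hat0,\hat1)$. This polynomial is multiplicative under products of posets, because each $\zeta_a$ is. By \eqref{eq:diamond} and Lemma~\ref{lem:diamond}(2), we may assume that $l=1$.

Let $P$ be totally nonnegative, and put $R_a=(r_{jk}a^{j-k})$. Right multiplication by $\zeta_a$ acts through the matrix $R_a$ on functions that depend only on rank. So $T^m(\hat0,\hat1)=(M^m)_{n0}$, where $M=R_\theta R_{-\theta'}^{-1}$. For the dual of $P$, the same holds with $M=R_{-\theta'}^{-1}R_\theta$.

The matrices $R_\theta$ and $R_{\theta'}$ are conjugate to $R$ by positive diagonal matrices, so their minors are nonnegative. The matrix $R_{-\theta'}^{-1}$ is obtained from $R_{\theta'}^{-1}$ by multiplying the $(j,k)$ entry by $(-1)^{j-k}$. By Jacobi's complementary minor formula, its minors are nonnegative as well. By the Cauchy--Binet formula, Theorem~\ref{thm:BS} applies to $M$. It shows that $\Phi_P[\theta]$, which is nonzero, is $[-1,0]$-rooted.\qed

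\begin{remark}
For a chain of rank $k$, we have $T^m(\hat0,\hat1)=q_k(m)$. So $h_{P_n(K)}$ is the Chow polynomial of a product of chains, and Theorem~\ref{thm:A} is also a case of Theorem~\ref{thm:chow}.
\end{remark}

\section{A relation between our theorem and Athanasiadis' result}\label{sec:rep}

For a partition $\lambda$ of $n$, let $P_\lambda(t)$ be the graded multiplicity of the Specht module $S^\lambda$ in the cohomology of the permutohedral variety. Athanasiadis \cite[Corollary 2.41]{Ath} expanded $P_\lambda$ positively in the basis $t^j(1+t)^{n-1-2j}$, and it is shown in \cite{HMSSS} that his expansion is equivalent to the $\gamma$-expansion for partitioned permutohedra. The link is the identity
\[
\Phi^A_\mu(1,t,1+t)=\sum_\lambda\mathcal K_{\lambda,\mu}P_\lambda(t),
\]
where the $\mathcal K_{\lambda,\mu}$ are the Kostka numbers. Real-rootedness does not pass through this identity, so Theorem~\ref{thm:A} says nothing about the individual $P_\lambda$. Our method does give a sufficient condition.

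\begin{proposition}\label{prop:reduction}
Suppose that for all $0<\theta<1$ the transform of $\det\big(q_{\lambda_i-i+j}(m)\big)$ is $[-1,0]$-rooted, where $q_k=0$ for $k<0$. Then $P_\lambda(t)$ is either zero or has only real zeros.
\end{proposition}

\begin{proof}
The Kostka matrix is invertible, so we may define $\Phi_\lambda$ by $\Phi^A_\mu=\sum_\lambda\mathcal K_{\lambda,\mu}\Phi_\lambda$ for all partitions $\mu$ of $n$. Then $\Phi_\lambda(1,t,1+t)=P_\lambda(t)$ and $\Phi_\lambda(1,1,1)=\dim S^\lambda$. By \eqref{eq:A} and the Jacobi--Trudi identity, $X\Phi_\lambda[\theta]$ is the transform of the determinant. Now apply Theorem~\ref{thm:transfer}.
\end{proof}

At the endpoint $\theta=1$, the determinant is given by the hook-content formula, and the condition holds by a theorem of Brenti \cite{Brenti89}. We have not been able to prove it for $0<\theta<1$ and general $\lambda$.

\end{document}
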